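\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conn}{\leftrightarrow}

\begin{document}

\title{Information is Subadditive over Paths\\
       on Every Graph\\
       for Moderately Skew Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbe and Boix-Adser\`a conjectured that, in binary spin synchronization, the
$\chi^2$-information between two vertices is at most the sum of the
informations carried by the paths joining them. This was known for
series-parallel graphs and for symmetric channels. We prove it, with no loss
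in the constant, on every graph and for every family of channels satisfying an
explicit bound on the third moment. The bound holds whenever the likelihood
ratios lie in $[3/5,5/3]$. In this range we prove more: the information is at
most the two-point function of an Ising ferromagnet. Both results follow from
a percolation bound that is valid for arbitrary channels. The conjecture
remains open for strongly skew channels.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification (MSC 2020) codes:}
94A17 (Primary); 05C31, 60K35, 62B10, 82B20 (Secondary).

\medskip
\noindent
{\bf Running Head:} Information is Subadditive over Paths

\section{Introduction}

Let $G=(V,E)$ be a finite graph.\footnote{
   Multiple edges are allowed, and two parallel edges count as a cycle.
   Loops carry no information and are excluded. Paths are self-avoiding.}
Each vertex $v$ carries a hidden spin $X_v=\pm1$, and the spins are independent
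and uniform. For each edge $e=ab$ the product $X_e=X_aX_b$ is sent through a
noisy channel $Q_e$, independently for different edges, and we observe the
outputs $Y=\{Y_e\}_{e\in E}$. This is the {\em spin synchronization model}. It
contains broadcasting on trees and the two-community stochastic block model as
special cases. For a vertex $u$ and a set $W\subseteq V\setminus\{u\}$, we study
the {\em $\chi^2$-information}
\begin{equation}
   I(u,W) \;=\; \E\bigl[\,\E[X_u \mid X_W,Y]^2\,\bigr],
\end{equation}
which is within a factor 2 of the corresponding Shannon information in bits
\cite{AB19,EKPS}. For a single vertex $v$ we have
$I(u,v)=\E[\,\E[X_uX_v\mid Y]^2\,]$.

Every channel with input $\pm1$ can be written as
\begin{equation}
   Q_e(dy\mid x) \;=\; \bigl(1+x\,\theta_e(y)\bigr)\,\nu_e(dy),
   \qquad |\theta_e|\le1, \qquad \int\theta_e\,d\nu_e=0,
   \label{eq.channel}
\end{equation}
where $\nu_e$ is the average of the two output laws. We shall need only the
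two moments
\begin{equation}
   \eta_e=\int\theta_e^2\,d\nu_e, \qquad \kappa_e=\int\theta_e^3\,d\nu_e .
\end{equation}
For any edge weights $w$ and any $A\subseteq E$, write
$w^A=\prod_{e\in A}w_e$. The information carried by the edge $e$ alone is
$\eta_e$, and the information carried by a path $\gamma$ alone is $\eta^\gamma$.

Evans, Kenyon, Peres and Schulman \cite{EKPS} proved that information is
subadditive for broadcasting on trees, and asked for an extension to graphs
with cycles. Abbe and Boix-Adser\`a \cite[Conjecture 4.1]{AB19} proposed the
following one:
\begin{quote}
   {\bf Path subadditivity conjecture.}
   For every graph, every family of channels and every pair of distinct
   vertices $u,v$,
   \begin{equation}
      I(u,v) \;\le\; \sum_{\gamma\colon u\to v}\eta^\gamma .
      \label{eq.conj}
   \end{equation}
\end{quote}

They proved (\ref{eq.conj}) for arbitrary channels when $G$ is series-parallel
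with terminals $u,v$ \cite[Theorem 1.2]{AB19}. They had earlier proved it on
arbitrary graphs when the channels are symmetric, so that $\theta_e$ and
$-\theta_e$ have the same law \cite{AB18}. In that case $I(u,W)$ is at most the
probability that $u$ is connected to $W$ in bond percolation with parameters
$\eta_e$. Polyanskiy and Wu \cite{PW} obtained a percolation bound for
arbitrary channels, in which $\eta_e$ is replaced by the strong data-processing
constant of $Q_e$. However, this constant is strictly larger than $\eta_e$ as
soon as $\kappa_e\neq0$.\footnote{
   The constant is at least the $\chi^2$-contraction coefficient at any input
   law. At an input of mean $b$ this coefficient is
   $\int\theta_e^2(1-b^2)(1+b\theta_e)^{-1}d\nu_e=\eta_e-\kappa_eb+O(b^2)$.}
The resulting loss is exponential in the length of the path, and so it shifts
the threshold that one obtains for reconstruction.

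In this note we prove (\ref{eq.conj}) on every graph, for a class of asymmetric
channels that does not depend on the graph. Put
\begin{equation}
   \lambda_e=\frac{|\kappa_e|}{1-\eta_e}, \qquad j_e=4\lambda_e(1+\lambda_e).
   \label{eq.j}
\end{equation}
(If $\eta_e=1$ then $\kappa_e=0$, and we set $\lambda_e=0$.) We call $Q_e$
{\em moderately skew}\/ if $j_e\le\eta_e$. For small $\eta_e$ this says roughly
that $|\kappa_e|\le\eta_e/4$. It holds for every channel whose likelihood ratio
lies in $[3/5,5/3]$. For moderately skew channels we show that
\begin{equation}
   I(u,v) \;\le\; \langle\sigma_u\sigma_v\rangle_\eta
          \;\le\; \sum_{\gamma\colon u\to v}\eta^\gamma ,
\end{equation}
where $\langle\,\cdot\,\rangle_\eta$ refers to the zero-field Ising model on $G$
with couplings given by $\tanh J_e=\eta_e$ (Theorem~\ref{thm.main}). It is in
fact enough that the skewness condition hold in geometric mean around each
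cycle. We do {\em not}\/ prove the conjecture for all channels.

The argument has three steps. In Section~\ref{sec2} we represent the posterior
mean by the multivariate reliability polynomial, evaluated at random edge
weights that may be negative. In Section~\ref{sec3} we compute the second
moment of this representation, in which skewness appears only along cycles. In
Section~\ref{sec4} we absorb the cycle terms by averaging over a random even
subgraph, and obtain a percolation bound for arbitrary channels. The main
theorem and its consequences are deduced in Section~\ref{sec5}. Finally,
Section~\ref{sec6} shows that the bound by independent percolation, valid for
symmetric channels, fails for arbitrarily small skewness.

\section{The reliability polynomial represents the posterior mean}
\label{sec2}

Fix $u$ and $W$. For $\omega\in\{0,1\}^E$, let $F(\omega)=1$ if $u$ is joined to
$W$ by a path of edges with $\omega_e=1$, and let $F(\omega)=0$ otherwise. We
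also write $F({\bf z})$ for the multiaffine extension of this function to
$\R^E$. For ${\bf z}\in[0,1]^E$ it is the probability that $u\conn W$ in bond
percolation with parameters ${\bf z}$. Summing over the possible clusters of $u$
gives
\begin{equation}
   1-F({\bf z}) \;=\;
   \sum_{\substack{S\subseteq V\setminus W\\ u\in S}}
      R_S({\bf z})\prod_{e\in E(S,S^c)}(1-z_e).
   \label{eq.cluster}
\end{equation}
Here $E(S,S^c)$ is the set of edges with exactly one endpoint in $S$, and $R_S$
is the all-terminal reliability polynomial of the subgraph induced by $S$. Since
(\ref{eq.cluster}) is an identity between polynomials, it holds for all real
${\bf z}$.

\begin{lemma}
\label{lem.unbiased}
Let $\{a_e\}_{e\in E}$ be any real constants, and put
\begin{equation}
   \xi_e \;=\; 1-a_e\bigl(1-X_e\,\theta_e(Y_e)\bigr).
   \label{eq.xi}
\end{equation}
Then $\E[X_uF(\xi)\mid X_W,Y]=\E[X_u\mid X_W,Y]$. Consequently
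\begin{equation}
   I(u,W)\;\le\;\E[F(\xi)^2].
   \label{eq.jensen}
\end{equation}
\end{lemma}

\begin{proof}
Condition on $X_W$ and $Y$, and abbreviate $\theta_e=\theta_e(Y_e)$. By
(\ref{eq.channel}), the conditional probability of a configuration $x$ that
agrees with $X$ on $W$ is proportional to $\prod_e(1+x_e\theta_e)$. By
(\ref{eq.cluster}) it suffices to show, for each $S\subseteq V\setminus W$
containing $u$, that
\begin{equation}
   \sum_x x_u\,R_S(\xi)\prod_{e\in E(S,S^c)}(1-\xi_e)
          \prod_{e\in E}(1+x_e\theta_e) \;=\; 0,
\end{equation}
where the sum is over these configurations and $\xi$ is computed from $x$.

Reverse all the spins in $S$. This fixes $x_W$, and it fixes $x_e$ for
$e\notin E(S,S^c)$. In particular it fixes $R_S(\xi)$. An edge
$e\in E(S,S^c)$ contributes the factor
\[
   (1-\xi_e)(1+x_e\theta_e) \;=\; a_e(1-\theta_e^2),
\]
which does not depend on $x$. As $x_u$ changes sign, the terms cancel in pairs.
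This proves the identity, and (\ref{eq.jensen}) follows from Jensen's
inequality.
\end{proof}

\section{Second-moment formulae}
\label{sec3}

Identify an affine function $f$ of one variable with the vector
$(f(0),f(1))\in\R^2$, and $F$ with the corresponding vector in
$\bigotimes_{e\in E}\R^2$. Define
\begin{equation}
   B(p)=\begin{pmatrix}1-p&0\\0&p\end{pmatrix}, \qquad
   N=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\end{equation}
Since $F^2=F$ on $\{0,1\}^E$, we have
\begin{equation}
   \Bigl\langle F,\ \bigotimes_e B(p_e)\,F\Bigr\rangle \;=\; F({\bf p}).
   \label{eq.boolean}
\end{equation}
If a real random variable $\xi$ has $\E\xi=p$ and $\E\xi^2=p+d$, then the
second-moment matrix of the vector $(1-\xi,\xi)$ is $B(p)+dN$. In particular
this matrix is positive semidefinite.

Now let $\xi_e$ be given by (\ref{eq.xi}). Conditionally on $X$ these variables
are independent. From (\ref{eq.channel}) we get
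$\E[X_e\theta_e\mid X]=\eta_e$ and $\E[\theta_e^2\mid X]=\eta_e+\kappa_eX_e$, so
that
\[
   \E[1-\xi_e\mid X]=a_e(1-\eta_e), \qquad
   \E[(1-\xi_e)^2\mid X]=a_e^2(1-\eta_e+\kappa_eX_e).
\]
Using $\xi^2-\xi=(1-\xi)^2-(1-\xi)$, we obtain
\begin{equation}
   \E[F(\xi)^2\mid X] \;=\;
   \Bigl\langle F,\ \bigotimes_e\bigl(B(p_e)+d_eN\bigr)\,F\Bigr\rangle
   \label{eq.second}
\end{equation}
with
\begin{equation}
   p_e=1-a_e(1-\eta_e), \qquad
   d_e=a_e^2(1-\eta_e+\kappa_eX_e)-a_e(1-\eta_e).
\end{equation}

We shall use two values of $a_e$.
\begin{itemize}
\item[(a)] If $a_e=1$, the matrix of the edge $e$ in (\ref{eq.second}) is
   $B(\eta_e)+\kappa_eX_eN$.
\item[(b)] If $a_e=1/[2(1+\lambda_e)]$, put
   \begin{equation}
      \delta_e=\frac{1-\eta_e}{4(1+\lambda_e)}, \qquad
      \pi_e=1-2\delta_e, \qquad
      M_e=B(\pi_e)-\delta_eN.
      \label{eq.M}
   \end{equation}
   Then $p_e=\pi_e\in[\frac12,1]$, and for both values of $X_e$ we have
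   \[
      d_e \;\le\; (1-\eta_e)\bigl[a_e^2(1+\lambda_e)-a_e\bigr] \;=\; -\delta_e .
   \]
   So the matrix of $e$ lies between $0$ and $M_e$ in the positive semidefinite
   order. In particular $M_e$ is positive semidefinite.
\end{itemize}
The definition (\ref{eq.j}) was made so that
\begin{equation}
   |\kappa_e| \;=\; j_e\,\delta_e .
   \label{eq.kappa}
\end{equation}

For disjoint sets $C,D\subseteq E$, define
\begin{equation}
   T(C,D) \;=\; \Bigl\langle F,\
      \Bigl(\bigotimes_{e\in C}M_e\otimes\bigotimes_{e\in D}N\otimes
      \bigotimes_{e\notin C\cup D}B(\eta_e)\Bigr)F\Bigr\rangle .
\end{equation}
All the factors are positive semidefinite, so $T(C,D)\ge0$. Call a set of edges
{\em even}\/ if it has even degree at every vertex. The even sets are exactly
the edge-disjoint unions of cycles, the empty set included.

\begin{lemma}
\label{lem.C}
For every $C\subseteq E$,
\begin{equation}
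   I(u,W) \;\le\;
   \sum_{\substack{D\subseteq E\setminus C\\ D\ {\rm even}}}\kappa^D\,T(C,D).
   \label{eq.C}
\end{equation}
\end{lemma}

\begin{proof}
Make choice (b) on $C$ and choice (a) elsewhere. A tensor product of positive
semidefinite matrices is monotone in each factor. We may therefore bound
(\ref{eq.second}) from above by replacing the matrix of each $e\in C$ with
$M_e$. Expanding the remaining factors gives
\[
   \E[F(\xi)^2\mid X] \;\le\;
   \sum_{D\subseteq E\setminus C}\kappa^D\Bigl(\prod_{e\in D}X_e\Bigr)T(C,D).
\]
The mean of $\prod_{e\in D}X_e$ is 1 if $D$ is even and 0 otherwise. Now apply
(\ref{eq.jensen}).
\end{proof}

\medskip\noindent
{\bf Remark.}
Take $C=\varnothing$. If all $\kappa_e$ vanish, only $D=\varnothing$ survives,
and (\ref{eq.C}) becomes the percolation bound $I(u,W)\le F(\eta)$ of
\cite{AB18}. In general the other terms involve squares of high-order
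differences of $F$, which can be exponentially large in $|D|$. We shall not
estimate them individually.

\section{A percolation bound holds for all channels}
\label{sec4}

By (\ref{eq.M}), each edge of $C$ falls short of the percolation matrix
$B(\pi_e)$ by $\delta_eN$. Each edge of $D$ contributes a multiple of the same
matrix $N$. If $C$ is itself a random even set, the two kinds of terms can be
combined.

For $U\subseteq E$, define ${\bf p}(U)$ by $p_e(U)=\pi_e$ for $e\in U$ and
$p_e(U)=\eta_e$ for $e\notin U$.

\begin{theorem}
\label{thm.loop}
Let the channels be arbitrary, and let $w_e\ge0$ be weights such that
$j^D\le w^D$ for every cycle $D$ (for instance $w=j$). Then
\begin{equation}
   I(u,W) \;\le\;
   \frac{\sum_{U\ {\rm even}}w^U\,F({\bf p}(U))}{\sum_{U\ {\rm even}}w^U}.
   \label{eq.loop}
\end{equation}
\end{theorem}

The right-hand side is a connection probability. One first chooses an even set
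$U$ with probability proportional to $w^U$, and then performs independent
percolation with the parameters on $U$ raised from $\eta_e$ to $\pi_e$.

\begin{proof}
The hypothesis extends from cycles to all even sets by decomposition into
cycles. So (\ref{eq.kappa}) gives $|\kappa^D|\le w^D\delta^D$ for every even $D$.

Multiply (\ref{eq.C}) by $w^C$ and sum over even $C$. If $C$ and $D$ are
disjoint and even, then $U=C\cup D$ is even, and the pair $(U,D)$ determines
$C$. As every $T(C,D)$ is nonnegative, we obtain
\begin{align}
   \Bigl(\sum_{C\ {\rm even}}w^C\Bigr)\,I(u,W)
   &\;\le\; \sum_{U\ {\rm even}}w^U
            \sum_{\substack{D\subseteq U\\ D\ {\rm even}}}
            \delta^D\,T(U\setminus D,D) \nonumber\\
   &\;\le\; \sum_{U\ {\rm even}}w^U\sum_{D\subseteq U}
            \delta^D\,T(U\setminus D,D).
\end{align}
The last inner sum is the expansion of
\[
   \Bigl\langle F,\ \Bigl(\bigotimes_{e\in U}(M_e+\delta_eN)\otimes
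        \bigotimes_{e\notin U}B(\eta_e)\Bigr)F\Bigr\rangle .
\]
Since $M_e+\delta_eN=B(\pi_e)$, this equals $F({\bf p}(U))$ by
(\ref{eq.boolean}).
\end{proof}

\section{The conjecture is true for moderately skew channels}
\label{sec5}

We now take $w=\eta$. For $A\subseteq E$, let $\partial A$ be the set of vertices
of odd degree in $A$, and let $Z=\sum_{U\ {\rm even}}\eta^U$. The
high-temperature expansion of the Ising model reads
\begin{equation}
   \langle\sigma_u\sigma_v\rangle_\eta \;=\;
   \frac1Z\sum_{\partial A=\{u,v\}}\eta^A .
   \label{eq.ht}
\end{equation}
Choose an even set $U$ with probability $\eta^U/Z$, and add to it each other
edge $e$ independently with probability $\eta_e$. Let $\phi_\eta$ be the law of
the resulting set $H$. Grimmett and Janson \cite{GJ} showed that $\phi_\eta$ is
the random-cluster measure of the Ising model. The equality in the next lemma is
therefore standard, and the inequality is due to Fisher \cite{Fisher}. We
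include the short proof.

\begin{lemma}
\label{lem.ising}
For $u\neq v$,
\[
   \phi_\eta(u\conn v) \;=\; \langle\sigma_u\sigma_v\rangle_\eta
   \;\le\; \sum_{\gamma\colon u\to v}\eta^\gamma .
\]
\end{lemma}

\begin{proof}
By construction,
\[
   \phi_\eta(H) \;=\; Z^{-1}\,\eta^H(1-\eta)^{E\setminus H}\;
                 \#\{U\subseteq H\colon U\text{ even}\}.
\]
If $H$ contains a path from $u$ to $v$, then symmetric difference with that path
is a bijection from the even subsets of $H$ to the subsets $A\subseteq H$ with
$\partial A=\{u,v\}$. If $H$ contains no such path, it has no such subset. Hence
\[
   Z\,\phi_\eta(u\conn v) \;=\;
   \sum_{\partial A=\{u,v\}}\ \sum_{H\supseteq A}\eta^H(1-\eta)^{E\setminus H}
   \;=\; \sum_{\partial A=\{u,v\}}\eta^A .
\]
By (\ref{eq.ht}) this is the asserted equality. Finally, every $A$ in the last
sum is the disjoint union of a path from $u$ to $v$ and an even set. So the sum
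is at most $Z\sum_\gamma\eta^\gamma$.
\end{proof}

\begin{theorem}
\label{thm.main}
Let $G$ be any graph, and suppose that
\begin{equation}
   \prod_{e\in D}j_e \;\le\; \prod_{e\in D}\eta_e
   \qquad\text{for every cycle $D$ of $G$.}
   \label{eq.hyp}
\end{equation}
(This holds in particular if all the channels are moderately skew.) Then
\begin{equation}
   I(u,W) \;\le\; \phi_\eta(u\conn W)
          \;\le\; \sum_{v\in W}\langle\sigma_u\sigma_v\rangle_\eta
          \;\le\; \sum_{v\in W}\ \sum_{\gamma\colon u\to v}\eta^\gamma .
\end{equation}
In particular, the conjectured inequality (\ref{eq.conj}) holds.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm.loop} with $w=\eta$. Since $F$ is increasing on
$[0,1]^E$, the right-hand side of (\ref{eq.loop}) does not decrease when each
$\pi_e$ is replaced by 1. It then becomes $\phi_\eta(u\conn W)$. The other two
inequalities follow from a union bound and Lemma~\ref{lem.ising}.
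\end{proof}

To check the hypothesis we use an elementary moment inequality.

\begin{lemma}
\label{lem.moment}
If $|\theta_e|\le t$ with $t>0$, then $|\kappa_e|\le t\eta_e-\eta_e^2/t$. In
particular, every channel satisfies $\lambda_e\le\eta_e$.
\end{lemma}

\begin{proof}
Drop the subscript $e$. Since $\theta$ has mean zero,
\[
   0 \;\le\; \int(t-\theta)(\theta+\eta/t)^2\,d\nu \;=\; t\eta-\eta^2/t-\kappa .
\]
The same argument applies to $-\theta$. For the last assertion, take $t=1$.
\end{proof}

\begin{corollary}
\label{cor.LR}
Suppose that every likelihood ratio $dQ_e(\,\cdot\mid+1)/dQ_e(\,\cdot\mid-1)$
takes its values in $[3/5,5/3]$. Then all the channels are moderately skew, and
the path subadditivity conjecture holds on every graph.
\end{corollary}

\begin{proof}
The hypothesis says that $|\theta_e|\le1/4$, so $\eta_e\le1/16$. By
Lemma~\ref{lem.moment},
$4\lambda_e\le\eta_e(1-16\eta_e)/(1-\eta_e)\le\eta_e$. Therefore
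\[
   j_e \;\le\; \eta_e\,\frac{(1-16\eta_e)(1+\eta_e/4)}{1-\eta_e}
       \;\le\; \eta_e . \qedhere
\]
\end{proof}

Strongly skew channels become moderately skew when they are put in series.

\begin{corollary}
For every channel $Q$ there is an integer $k_0$, depending only on $Q$, with the
following property. Let $G'$ be obtained from an arbitrary graph $G$ by
replacing each edge with a path of at least $k_0$ edges, and put the channel $Q$
on every edge of $G'$. Then (\ref{eq.conj}) holds in $G'$ for all distinct
$u,v\in V(G)$.
\end{corollary}

\begin{proof}
Consider one such path, with $k$ edges, and average over its interior spins. Its
outputs then have density $1+x\prod_{i=1}^k\theta(y_i)$ with respect to
$\nu^{\otimes k}$, where $x$ is the product of the two end spins. So the path
acts as a single channel with moments $\eta^k$ and $\kappa^k$, and this
replacement changes neither side of (\ref{eq.conj}).

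If $\eta\in\{0,1\}$, then $\kappa=0$ and the new channel is moderately skew.
Otherwise Lemma~\ref{lem.moment} gives $|\kappa|\le\eta(1-\eta)$. The new channel
has $\lambda\le1$, and hence
\[
   j \;\le\; \eta^k\,\frac{8(1-\eta)^k}{1-\eta^k}.
\]
This is at most $\eta^k$ for all large $k$. Now apply Theorem~\ref{thm.main} to
$G$.
\end{proof}

One motivation for the conjecture in \cite{AB19} was the stochastic block model.
We can treat a version of it with arbitrary inhomogeneity. Take $n$ vertices,
numbers $0\le q_{ab}=q_{ba}\le1/2$, and a contrast $t$ with $|t|\le1/4$. Given
the spins, join each pair $ab$ independently with probability
$q_{ab}(1+tX_aX_b)$. The observation $Y$ is the resulting graph. Put
\begin{equation}
   \eta_{ab}=\frac{t^2q_{ab}}{1-q_{ab}}\quad(a\neq b), \qquad \eta_{aa}=0 .
   \label{eq.sbm}
\end{equation}

\begin{corollary}
Every estimator $\widehat X=\widehat X(Y)\in[-1,1]^n$ satisfies
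\begin{equation}
   \E\Bigl[\Bigl(\frac1n\sum_a\widehat X_aX_a\Bigr)^2\Bigr] \;\le\;
   \Bigl\langle\Bigl(\frac1n\sum_a\sigma_a\Bigr)^2\Bigr\rangle_\eta^{1/2}.
   \label{eq.overlap}
\end{equation}
If the matrix $(\eta_{ab})$ has spectral radius $\rho<1$, the right-hand side is
at most $[n(1-\rho)]^{-1/2}$.
\end{corollary}

\begin{proof}
Here $\theta_{ab}$ equals $t$ with $\nu_{ab}$-probability $q_{ab}$, and equals
$-tq_{ab}/(1-q_{ab})$ otherwise. So $|\theta_{ab}|\le1/4$, and the second moment
is (\ref{eq.sbm}). By the Cauchy--Schwarz inequality, the left-hand side of
(\ref{eq.overlap}) is at most
\[
   n^{-2}\sum_{a,b}\E\bigl|\E[X_aX_b\mid Y]\bigr| \;\le\;
   \Bigl(n^{-2}\sum_{a,b}I(a,b)\Bigr)^{1/2},
\]
where $I(a,a)=1$. Corollary~\ref{cor.LR} and Theorem~\ref{thm.main} now give
(\ref{eq.overlap}). Bounding paths by walks in Lemma~\ref{lem.ising} gives
$\sum_{a,b}\langle\sigma_a\sigma_b\rangle_\eta\le n\sum_{k\ge0}\rho^k$.
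\end{proof}

For $q_{ab}=d/n$ and $n\to\infty$, the condition $\rho<1$ becomes the
Kesten--Stigum condition $dt^2<1$. In that case impossibility of reconstruction
is a theorem of Mossel, Neeman and Sly \cite{MNS}, valid for all $t$. The
corollary restricts $t$, but it holds for finite $n$ and assumes neither
homogeneity nor a locally tree-like structure.

\section{Independent percolation is not enough}
\label{sec6}

One might hope to replace $\phi_\eta$ in Theorem~\ref{thm.main} by independent
percolation with parameters $\eta_e$. This is impossible, however small the
skewness.

Fix $0<\eta<1$. The {\em Z-channel}\/ of strength $\eta$ has $\theta=1$ with
$\nu$-probability $\eta/(1+\eta)$, and $\theta=-\eta$ otherwise. It has
$\lambda=\eta$, the largest value permitted by Lemma~\ref{lem.moment}. Suppose
that $u$ and $v$ are joined by parallel Z-channels, and put
$r=\prod_e(1-\eta_e)/(1+\eta_e)$. The outcome in which no $\theta_e$ equals 1 has
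probability $r$ if $X_u=X_v$, and probability 1 otherwise. Every other outcome
reveals $X_uX_v$. Hence
\begin{equation}
   I(u,v) \;=\; \frac{1-r}{1+r} \;=\; \langle\sigma_u\sigma_v\rangle_\eta .
   \label{eq.Z}
\end{equation}

Now let $Q^\varepsilon$ act as this Z-channel with probability $\varepsilon$, and
otherwise as the erasure channel that reveals its input with probability $\eta$.
The output records which of the two was used. This channel has information
$\eta$ and $\lambda=\varepsilon\eta$, so it is moderately skew for
$\varepsilon\le1/8$.

Join $u$ and $v$ by two copies of $Q^\varepsilon$. If at least one of them acts
as an erasure channel, the information is $2\eta-\eta^2$. Otherwise it is
$2\eta/(1+\eta^2)$, by (\ref{eq.Z}). Thus
\begin{equation}
   I(u,v) \;=\; 2\eta-\eta^2 \,+\,
                \varepsilon^2\,\frac{\eta^2(1-\eta)^2}{1+\eta^2},
\end{equation}
which exceeds the percolation probability $2\eta-\eta^2$ for every
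$\varepsilon>0$.

Z-channels are not moderately skew, and yet (\ref{eq.Z}) shows that parallel
Z-channels satisfy the Ising bound with equality. So the restriction
(\ref{eq.hyp}) may be an artifact of our proof, which after
Lemma~\ref{lem.unbiased} treats $F$ as an arbitrary Boolean function. We
therefore ask:

\begin{question}
Does $I(u,v)\le\langle\sigma_u\sigma_v\rangle_\eta$ hold for all graphs and all
channels?
\end{question}

\noindent
By Lemma~\ref{lem.ising}, a positive answer would give the remaining cases of
the path subadditivity conjecture.

\begin{thebibliography}{9}

\bibitem{AB18}
E.~Abbe and E.~Boix-Adser\`a,
An information-percolation bound for spin synchronization on general graphs,
{\em Ann. Appl. Probab.} {\bf 30} (2020), arXiv:1806.03227.

\bibitem{AB19}
E.~Abbe and E.~Boix-Adser\`a,
Subadditivity beyond trees and the chi-squared mutual information,
arXiv:1902.02431 (2019).

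\bibitem{EKPS}
W.~Evans, C.~Kenyon, Y.~Peres and L.J.~Schulman,
Broadcasting on trees and the Ising model,
{\em Ann. Appl. Probab.} {\bf 10} (2000), 410--433.

\bibitem{Fisher}
M.E.~Fisher,
Critical temperatures of anisotropic Ising lattices. II. General upper bounds,
{\em Phys. Rev.} {\bf 162} (1967), 480--485.

\bibitem{GJ}
G.~Grimmett and S.~Janson,
Random even graphs,
{\em Electron. J. Combin.} {\bf 16} (2009), \#R46.

\bibitem{MNS}
E.~Mossel, J.~Neeman and A.~Sly,
Reconstruction and estimation in the planted partition model,
{\em Probab. Theory Related Fields} {\bf 162} (2015), 431--461.

\bibitem{PW}
Y.~Polyanskiy and Y.~Wu,
Application of information-percolation method to reconstruction problems on
graphs, arXiv:1806.04195 (2018).

\end{thebibliography}

\end{document}
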